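\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{nolistsep}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ee}{\mathrm{e}}
\let\phi\varphi

\begin{document}

\title{Unavoidable trees in tournaments without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mycroft and Naia proved that almost every labelled oriented tree on $n$ vertices appears in every
tournament on $n$ vertices, as Bender and Wormald had conjectured. We give a short elementary
proof. It treats all tournaments in the same way, by ordering their vertices by outdegree, and it
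does not use the regularity lemma. The same argument gives the two embedding theorems of Mycroft
and Naia, for spanning and for almost-spanning trees, under weaker hypotheses.
\end{abstract}

\section{Introduction}

An oriented tree is called \emph{unavoidable} if it is a subgraph of every tournament with the same
number of vertices. Directed paths are unavoidable by a theorem of R\'edei~\cite{Redei}.
Thomason~\cite{Thomason} extended this to all orientations of long paths, and Havet and
Thomass\'e~\cite{HTpaths} to all oriented paths with at least eight vertices. By contrast, a star on
$n$ vertices whose edges all leave the centre is missing from a regular tournament on $2n-3$
vertices. Sumner conjectured that $2n-2$ vertices suffice for every oriented tree on $n$ vertices,
and K\"uhn, Mycroft and Osthus~\cite{KMOapprox,KMOexact} proved this for large~$n$.

Bender and Wormald~\cite{BW} conjectured in 1988 that a typical oriented tree needs no spare
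vertices at all. Mycroft and Naia confirmed this, and our purpose is to give a simpler proof of
their theorem.

\begin{theorem}[Mycroft and Naia {\cite[Theorem~1.2]{MN}}]\label{t:random}
A uniformly random labelled oriented tree on $n$ vertices is unavoidable with probability tending
to $1$ as $n\to\infty$.
\end{theorem}

The proof in~\cite{MN}, the only one we know of, rests on a structure theorem
from~\cite{KMOapprox} which comes from the regularity lemma and the theory of robust outexpanders.
Roughly speaking, a large tournament either has a cut in which almost all edges point the same way,
or is almost covered by a cycle of regular pairs. Each case has its own embedding argument. The
second uses a randomised allocation of the tree to clusters, followed by a balancing procedure. The
first uses a theorem on almost-spanning trees, which is obtained by repeating the proof
in~\cite{KMOapprox} with sharper estimates.

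We replace all of this by one greedy embedding. As in~\cite{MN}, we deduce Theorem~\ref{t:random}
from a deterministic statement. Call a leaf an \emph{in-leaf} if its edge is directed towards its
neighbour, and an \emph{out-leaf} otherwise.

\begin{definition}
A \emph{fork} of an oriented tree is a vertex which is adjacent to at least one in-leaf, at least one
out-leaf, and at most one vertex that is not a leaf. The \emph{star} of a fork is the subtree formed
by the fork and the leaves adjacent to it.
\end{definition}

Our embedding theorem says that forks of the tree can take the place of spare vertices of the
tournament.

\begin{theorem}\label{t:forks}
For every $\alpha>0$ there are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$. Let
$T$ be an oriented tree with $|T|\le n$ and $\Delta(T)\le n^c$, and let $t$ be its number of forks.
If
\[
(n-|T|)+t\ge\alpha n,
\]
then every tournament on $n$ vertices contains a copy of $T$.
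\end{theorem}

This contains both embedding theorems of~\cite{MN}, each of which concerns large trees of
polylogarithmic maximum degree. The first \cite[Theorem~1.4]{MN} says that such a tree on $n$
vertices is unavoidable if it is \emph{$\alpha$-nice}. Part of the definition of $\alpha$-nice is
that the tree has at least $\alpha n$ disjoint stars, each joined to the rest of the tree by a single
edge and each containing an in-leaf and an out-leaf of the tree. The centres of these stars are
forks, so Theorem~\ref{t:forks} applies with $|T|=n$, and the rest of the definition is not needed.
The second \cite[Theorem~1.7]{MN} says that every such tree on $m$ vertices appears in every
tournament on at least $(1+\alpha)m$ vertices. For this, apply Theorem~\ref{t:forks} with
$n=\lceil(1+\alpha)m\rceil$ and with $\alpha/(1+\alpha)$ in place of~$\alpha$. In the
almost-spanning case more is known: Benford and Montgomery~\cite{BMmany}, using the regularity
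lemma, allow the maximum degree to be a small multiple of~$m$, and Liu and Gao~\cite{LG} have used
their theorem to obtain finer bounds in terms of the number of leaves.

Apart from standard facts on random variables and on counting labelled trees, the only result we
use without proof is Thomason's theorem on paths (Theorem~\ref{t:paths}). Even this is unnecessary
for Theorem~\ref{t:random}, as we explain in Section~\ref{s:remarks}.

\subsection{Proof outline for Theorem~\ref{t:forks}}

We cut $T$ into small \emph{pieces}, joined by subtrees called \emph{links} whose total size is
negligible. The pieces are embedded one at a time, and the links go into a small random set $R$ of
vertices of the tournament. There are three ingredients.

\medskip\noindent\textbf{Paths of length two.}
Order the vertices of the tournament by non-increasing outdegree. For every vertex $x$ and almost
every later vertex $y$ there are many paths $x\to z\to y$ with $z\in R$. So a link with one incoming
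and one outgoing edge can be placed among these vertices~$z$, provided that the pieces on either
side of it are embedded in the right order. This property of the outdegree order comes from work on
subdivisions by Gir\~ao, Popielarz and Snyder~\cite{GPS}, developed further in~\cite{KLS,DMSY}.
Joining parts of a tree by short directed paths along an ordering follows Benford and
Montgomery~\cite{BMfew}, who used paths of length three in a median order. They also make
connections through a random set in~\cite{BMmany}.

\medskip\noindent\textbf{Splitting the tree.}
As in~\cite{KMOapprox,BMmany}, we view $T$ as a core with few leaves from which small subtrees hang.
We cut the core at a bounded number of links, and embed the resulting pieces from left to right in
the middle of the order. The parts of $T$ far from the core are cut off by further links, chosen so
that each part is reached through two edges pointing the same way. Such a part can be embedded among
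whichever vertices are still unused at the appropriate end of the order. Both kinds of link are
found by the pigeonhole principle.

\medskip\noindent\textbf{Absorbing with forks.}
Mycroft and Naia observed that once a fork is embedded, any further vertex of the tournament can
serve as one of its leaves. We use forks in pairs. The second star of a pair is embedded entirely
within the inneighbourhood or the outneighbourhood of the first fork, and one leaf of the first fork
is left out. Any vertex can later displace a leaf of the second star, and the vacated vertex supplies
the missing leaf. The omitted leaves give us room to work, and at the end they can be restored using
\emph{any} unused vertices. Hence there is no need to balance the embedding or to find perfect
matchings.

\subsection{Structure of this paper}

Section~\ref{s:aux} collects the facts we need about tournaments. Section~\ref{s:absorb} shows how
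to embed one piece, and Section~\ref{s:split} constructs the pieces and links.
Theorems~\ref{t:forks} and~\ref{t:random} are proved in Section~\ref{s:main}, and
Section~\ref{s:remarks} has two closing remarks.

\section{Notation and auxiliary results}\label{s:aux}

We write $N^+(x)$ and $N^-(x)$ for the outneighbourhood and inneighbourhood of a vertex~$x$. The
\emph{semidegree} of $x$ is the smaller of their sizes. Paths, components and degrees in an oriented
tree $T$ are those of the underlying tree, $|T|$ is its number of vertices, and $\Delta(T)$ is its
maximum degree. Subtrees are non-empty, and in a rooted tree each vertex counts as one of its own
descendants. An \emph{embedding} is an injective map of vertices which preserves directed edges.

Distinct forks have disjoint stars. In a rooted tree, if the star of a fork does not contain the
root, then it consists of exactly the descendants of that fork.

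\subsection{Embedding with room to spare}

A tournament on $m$ vertices has average indegree and outdegree $(m-1)/2$, which gives the following
standard fact.

\begin{lemma}\label{l:degree}
Let $d$ be a positive integer. A tournament in which all outdegrees are less than~$d$, or all
indegrees are less than~$d$, has at most $2d-1$ vertices. Consequently, in any tournament fewer than
$4d$ vertices have semidegree less than~$d$.
\end{lemma}

The next lemma is a weak form of a theorem of Havet and Thomass\'e~\cite{HTmedian}. We include their
argument, since it is short.

\begin{lemma}\label{l:linear}
Every tournament on at least $4m$ vertices contains every oriented tree on $m$ vertices.
\end{lemma}

\begin{proof}
Take $4m-3$ of the vertices and order them as $v_{2-2m},\dots,v_{2m-2}$ so that as many edges as
possible point forwards. For $i<j$, at least half of $v_{i+1},\dots,v_j$ are outneighbours of~$v_i$,
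as otherwise we would gain by moving $v_i$ to just after~$v_j$. The symmetric statement holds for
inneighbours. Put $I_k=\{v_i:|i|\le 2k-2\}$.

List the vertices of the tree so that each one after the first has exactly one earlier neighbour. By
induction, we embed the first $k$ of them in $I_k$ so that each initial or final interval $J$ of
$I_k$ contains at most $(|J|+1)/2$ used vertices. This is trivial for $k=1$. By symmetry, suppose
that the next vertex must go to an outneighbour of the used vertex~$v_i$. If $h$ vertices of $I_k$
come after~$v_i$, then at most $h/2$ of them are used. But $v_i$ has at least $(h+2)/2$ outneighbours
after it in $I_{k+1}$, so we can choose an unused one. An initial or final interval $J$ of $I_{k+1}$
with $|J|\ge2$ has at most $|J|-2$ vertices in~$I_k$, so it now contains at most $(|J|-1)/2+1$ used
vertices, as required.
\end{proof}

For paths much less room is needed.

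\begin{theorem}[Thomason~\cite{Thomason}]\label{t:paths}
Every tournament on $m+1$ vertices contains every oriented path on $m$ vertices.
\end{theorem}

\subsection{Paths of length two}

From now on the vertices of the host tournament $G$ are ordered by non-increasing outdegree, with
ties broken arbitrarily. The following lemma is essentially contained in~\cite{GPS,KLS,DMSY}.

\begin{lemma}\label{l:twopaths}
For every vertex $x$ of a tournament $G$ and every positive integer~$d$, at most $4d$ vertices $y$
after $x$ satisfy $|N^+(x)\cap N^-(y)|<d$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of these vertices. Each $y\in Y$ has $|N^+(y)|\le|N^+(x)|$, and so
\[
|N^+(y)\cap N^-(x)|\le|N^+(y)\sm N^+(x)|\le|N^+(x)\sm N^+(y)|\le|N^+(x)\cap N^-(y)|+1\le d.
\]
Thus all outdegrees in $G[Y\cap N^-(x)]$ are at most~$d$. By the definition of~$Y$, all indegrees in
$G[Y\cap N^+(x)]$ are less than~$d$. Lemma~\ref{l:degree} gives $|Y|\le(2d+1)+(2d-1)$.
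\end{proof}

For $R\subseteq V(G)$, write $R(x,y)$ for the set of vertices $z\in R$ with $x\to z\to y$.

\begin{lemma}\label{l:reserve}
Let $0<\beta\le1$, and let $G$ be a tournament on $n$ vertices, where $n$ is large in terms
of~$\beta$. There is a set $R\subseteq V(G)$ with $|R|\le\beta n$ such that for every vertex $x$ and
every real $d\ge\sqrt n$,
\begin{enumerate}[label=(\roman*)]
\item\label{i:after} at most $20d/\beta$ vertices $y$ after $x$ have $|R(x,y)|<d$, and
\item\label{i:before} at most $20d/\beta$ vertices $y$ before $x$ have $|R(y,x)|<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each vertex in $R$ independently with probability $\beta/2$. By Chernoff's bound
\cite[Corollary~2.3]{JLR}, a binomial variable with mean $\mu$ lies between $\mu/2$ and $3\mu/2$ with
probability at least $1-2\ee^{-\mu/12}$. So, by a union bound, we can choose $R$ so that
$|R|\le\beta n$ and $R$ contains at least a $\beta/4$ proportion of every set $N^+(x)\cap N^-(y)$ of
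size at least~$\sqrt n$. Now \ref{i:after} follows from Lemma~\ref{l:twopaths}, applied with the
integer $\lceil4d/\beta\rceil\le5d/\beta$. Reversing all edges and the order gives~\ref{i:before}.
\end{proof}

\section{Absorbing with forks}\label{s:absorb}

The next lemma grows a piece $P$ from a subtree which has already been embedded. It saves one vertex
for each pair of forks, and the missing vertices can be supplied from anywhere in the tournament.

\begin{lemma}\label{l:absorb}
Let $P_0\subseteq P$ be subtrees of an oriented tree~$T$, and let $s\ge|P|$ be an integer. Suppose
that $P-P_0$ contains the stars $S_1,\dots,S_{2k}$ of $2k$ distinct forks of~$T$, where $k\ge0$, and
let $L$ be the set of leaves of these stars. Let $F$ be a set of vertices of a tournament~$G$, and
suppose that $P_0$ is embedded among the vertices of semidegree at least $50s$ in $G[F]$.

Then there are a set $A\subseteq F$ of size $|P|-k$ and an embedding $\phi$ of $P-L$ in $G[A]$,
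extending that of~$P_0$, with the following property. For every set $Q\subseteq V(G)\sm A$ of
size~$k$, the map $\phi$ extends to an embedding of $P$ in $G[A\cup Q]$.
\end{lemma}

\begin{proof}
We first embed all of $P$ in $G[F]$. Let $F'$ be the set of vertices of semidegree at least $10s$ in
$G[F]$, so that $|F\sm F'|<40s$ by Lemma~\ref{l:degree}. At most $s$ vertices are ever used, so the
image of each vertex of $P_0$ always has at least $9s$ unused inneighbours and $9s$ unused
outneighbours in~$F'$. Let $P'$ be the subtree obtained from $P$ by deleting the stars~$S_i$. Each
component of $P'-P_0$ is joined to $P_0$ by one edge. Using Lemma~\ref{l:linear}, we embed these
components in turn, each entirely within the appropriate neighbourhood in~$F'$.

Each star $S_i$ is joined by one edge to a vertex of~$P'$, whose image lies in~$F'$. Hence there is
always a set of at least $9s$ unused vertices of $F$ in which any copy of $S_i$ will serve. For
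$i=1,\dots,k$, embed $S_{2i-1}$ in its set by Lemma~\ref{l:linear}, and let $x_i$ be the image of its
fork. At least $4s$ vertices of the set for $S_{2i}$ lie in $N^+(x_i)$, or at least $4s$ lie in
$N^-(x_i)$; embed $S_{2i}$ among them. Let $\ell_i$ be an out-leaf of $S_{2i-1}$ in the first case
and an in-leaf of $S_{2i-1}$ in the second. Then every vertex in the image of $S_{2i}$ is joined to
$x_i$ in the direction needed for~$\ell_i$.

Let $A$ be the image of $P-\{\ell_1,\dots,\ell_k\}$, and let $\phi$ be the restriction of our
embedding to $P-L$. Given $Q=\{q_1,\dots,q_k\}$, start from the embedding of
$P-\{\ell_1,\dots,\ell_k\}$ and do the following for each~$i$. If $q_i$ is an inneighbour of the
image of the fork of~$S_{2i}$, move an in-leaf of $S_{2i}$ to~$q_i$; otherwise move an out-leaf of
$S_{2i}$ to~$q_i$. Then embed $\ell_i$ at the vertex just vacated.
\end{proof}

\section{Splitting the tree}\label{s:split}

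We now define the pieces and links. Each piece has a \emph{trunk}, which will play the role of $P_0$
in Lemma~\ref{l:absorb}.

\begin{definition}\label{d:split}
A \emph{splitting} of an oriented tree $T$ is a partition of its vertices into subtrees, called
\emph{pieces} and \emph{links}, such that every edge between two of these subtrees joins a piece to a
link. Each piece has a specified subtree, its \emph{trunk}. Each piece and each link is either
\emph{inner} or \emph{outer}, subject to the following conditions.
\begin{enumerate}[label=(\roman*)]
\item The inner pieces and inner links together induce a subtree~$T_0$.
\item Each inner link is joined to the rest of $T$ by exactly two edges. One enters it from a vertex
called its \emph{tail}, and the other leaves it for a vertex called its \emph{head}. The tail and the
head lie in trunks of inner pieces.
\item Each component of $T-T_0$, called a \emph{branch}, consists of one outer link and possibly some
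outer pieces, whose trunks are single vertices. The link is joined by an edge to an inner piece and
by an edge to each of these trunks. Either all these edges point away from~$T_0$, giving an
\emph{out-branch}, or all point towards~$T_0$, giving an \emph{in-branch}.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:split}
For all $0<\eps,\eta<1$ there is $c>0$ such that, for all large~$n$, every oriented tree $T$ with
$|T|\le n$ and $\Delta(T)\le n^c$ has a splitting with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{i:small} Each inner piece and each branch has at most $\eps n$ vertices.
\item\label{i:inner} There are at most $9/\eps$ inner pieces and at most $9/\eps$ inner links. The
trunk of each inner piece is a path or has at most $\eta n/4$ vertices.
\item\label{i:few} The links have at most $\eta n$ vertices in total, there are at most $\eta n$
pieces, and at most $\eta n$ forks have a star which meets a link or a trunk.
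\end{enumerate}
\end{lemma}

For each kind of link we consider many possible positions and take a cheap one, in the manner of
Baker's shifting argument~\cite{Baker}.

\begin{proof}
Put $M=\lceil6/\eta\rceil$ and $c=1/(4M)$. Root $T$ at any vertex~$r$. Let the \emph{core} $K$ be the
subtree formed by $r$ and all vertices with more than $\eps n$ descendants. For $v\in V(K)$, let
$H_v$ be the component of $T-E(K)$ containing~$v$, and call $|H_v|$ the \emph{weight} of~$v$.

\medskip\noindent\emph{Inner links.}
At most $1/\eps$ vertices of $K$ have no child in~$K$, so fewer than $1/\eps$ have two or more
children in~$K$. Deleting the edges from the latter vertices to their children divides $K$ into at
most $2/\eps$ paths, whose interior vertices have degree two in~$K$. Partition the vertices of these
paths into as few subpaths as possible, each of which is a single vertex or has total weight at
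most~$\eps n$. We call these subpaths \emph{segments}. Two consecutive segments of a path have total
weight more than~$\eps n$, so a path of weight $w$ has at most $1+2w/(\eps n)$ segments. Hence there
are at most $4/\eps$ segments in all.

Call a segment \emph{long} if it has at least $6M$ edges. Starting from each end of each long
segment, mark off $M$ consecutive groups of three edges, numbered $1,\dots,M$. In each group choose
two edges which point the same way along the segment. The one or two vertices $v$ between these
edges, together with their trees~$H_v$, induce a subtree of $T$ with exactly one edge entering it and
exactly one leaving it. The subtrees from different groups are disjoint and have no edges between
them. So for some $i\le M$ the subtrees from the groups numbered $i$ have at most $n/M$ vertices in
total. We take these as the inner links; there are at most $8/\eps$ of them.

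Deleting the inner links from $K$ leaves at most $8/\eps+1\le9/\eps$ components, which will be the
trunks of the inner pieces. Such a component is either the path between the two links of a long
segment, or contains at most $6M$ vertices of each segment and so has at most $24M/\eps$ vertices.
This gives~\ref{i:inner}.

\medskip\noindent\emph{Inner pieces.}
For $v\in V(T)$, consider the shortest path from $K$ to~$v$. Let $a(v)$ be the number of its edges
which point away from~$K$, and $b(v)$ the number which point towards~$K$. Let $W_j$ be the set of
vertices $v$ for which $a(v)$ or $b(v)$ belongs to $\{j,j+1\}$. Each vertex lies in at most four of
these sets, so we may fix $j\in\{1,\dots,M\}$ with $|W_j|\le4n/M$.

Let $T_0$ be the subtree induced by the inner links and all vertices $v$ with $a(v)<j$ and $b(v)<j$.
It contains~$K$. The inner pieces are the components left when the inner links are deleted
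from~$T_0$, and the trunk of each is its intersection with~$K$. If the trunk lies within a long
segment, then the piece has at most $\eps n$ vertices by the choice of segments. Otherwise the trunk
has at most $24M/\eps$ vertices, and every vertex of the piece is at distance less than $2M$ from it.
The piece then has at most $(24M/\eps)\cdot2Mn^{2Mc}=O(\sqrt n)$ vertices, which is again at
most~$\eps n$.

\medskip\noindent\emph{Branches.}
A component $B$ of $T-T_0$ consists of the descendants of a vertex $u\notin V(K)$, so $|B|\le\eps n$,
which completes~\ref{i:small}. Since inner links contain their trees $H_v$ entirely, the parent of
$u$ lies in an inner piece. Suppose that the edge between $u$ and its parent points away from~$K$.
Then $a(u)=j$. The vertices $v$ of $B$ with $a(v)=j$ form a subtree containing~$u$, which we take as
the outer link. The components of the rest of $B$ are outer pieces, and the trunk of each is its
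unique vertex $v$ adjacent to the link. This vertex has $a(v)=j+1$, so the edge joining it to the link
points away from~$K$. Thus $B$ is an out-branch. If instead the edge between $u$ and its parent points
towards~$K$, the same construction with $b$ in place of $a$ makes $B$ an in-branch.

All outer links and all trunks of outer pieces lie in~$W_j$. So the links and the outer trunks have
at most $5n/M\le5\eta n/6$ vertices in total, which gives the first two statements of~\ref{i:few}. A
fork whose star avoids $r$ has at most $n^c+1\le\eps n$ descendants, so its star avoids~$K$. As the
stars are disjoint, at most $5\eta n/6+1$ of them meet a link or a trunk.
\end{proof}

\section{Proofs of main theorems}\label{s:main}

\subsection{Embedding trees with forks}

\begin{proof}[Proof of Theorem~\ref{t:forks}]
We may assume that $\alpha\le1$. Put
\[
\beta=\frac{\alpha}{10},\qquad \eps=\frac{\beta^3}{40000},\qquad \eta=\frac{\beta\eps^2}{1000}.
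\]
Let $c$ be given by Lemma~\ref{l:split}, let $n$ be large, and take a splitting of $T$ as in that
lemma. Let $G$ be a tournament on $n$ vertices, ordered by non-increasing outdegree, and let $R$ be
given by Lemma~\ref{l:reserve}.

In each piece $P$ choose $2k(P)$ forks of $T$ whose stars lie in $P$ and avoid its trunk, with $k(P)$
as large as possible. A star which meets no link lies within one piece, so
Lemma~\ref{l:split}\ref{i:few} gives $\sum_P2k(P)\ge t-2\eta n$. Call $|P|-k(P)$ the \emph{cost}
of~$P$. Since $n-|T|+t/2\ge\alpha n/2=5\beta n$, the total cost of all pieces is at most
\[
|T|-t/2+\eta n\le n-4\beta n.
\]
We can therefore divide $V(G)\sm R$ into three consecutive intervals $V^-$, $V^0$ and~$V^+$, in this
order, as follows. We assign the pieces of in-branches to~$V^-$, the inner pieces to~$V^0$, and the
pieces of out-branches to~$V^+$, and the size of each interval exceeds the total cost of its pieces
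by at least~$\beta n$.

Let $s=\lfloor\eps n\rfloor$. Call a vertex of a set $F\subseteq V(G)$ \emph{typical in $F$} if it
has semidegree at least $50s$ in $G[F]$. By Lemma~\ref{l:degree}, all but at most $200\eps n$
vertices of $F$ are typical in~$F$. To \emph{place} a piece~$P$, we let $F$ be the set of currently
unused vertices of its interval, embed its trunk among the vertices typical in~$F$, and apply
Lemma~\ref{l:absorb} to the chosen stars. This gives a set $A(P)\subseteq F$ whose size is the cost
of~$P$, and we declare its vertices used. It also fixes the images of all vertices of $P$ other than
the leaves of the chosen stars. In particular, it fixes the image of every vertex of $P$ which is
adjacent to a link. Links will be embedded in~$R$. So, at all times, each interval has at least
$\beta n$ unused vertices and $R$ has at most $\eta n$ used vertices.

\medskip\noindent\emph{Step 1: Inner pieces.}
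Contracting the inner pieces, and replacing each inner link by an edge from its tail to its head,
turns $T_0$ into an oriented tree. Hence we can order the inner pieces so that, for each inner link,
the piece containing its tail comes before the piece containing its head. We place them in this
order.

Let $F$ denote the current set of unused vertices of~$V^0$. Call $y\in F$ \emph{blocked} if
$|R(x,y)|<5\eta n$ for some vertex $x$ which is already the image of a tail. Call $y$
\emph{available} if it is typical in $F$ and not blocked. The \emph{window} of the next piece, with
trunk $P_0$ say, consists of the first $|P_0|+\lceil\eta n\rceil$ available vertices. By
Lemma~\ref{l:split}\ref{i:inner}, we can embed $P_0$ in the window using Theorem~\ref{t:paths} or
Lemma~\ref{l:linear}, and so place the piece.

We must check that there are always enough available vertices to form the window. Consider a vertex
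$y$ which is currently typical in $F$ but blocked. As $F$ only shrinks, $y$ has been typical
throughout. So it was available until it first became blocked, by the image $x$ of a tail in some
piece~$P$. Either $y$ was in the window of~$P$, or it comes after that window and hence after~$x$.
Each window has at most $\lceil\eta n\rceil$ vertices left unused, and by
Lemma~\ref{l:reserve}\ref{i:after} each $x$ blocks at most $100\eta n/\beta$ later vertices. The
number of such vertices $y$ is therefore at most
\[
\frac9\eps\Bigl(\lceil\eta n\rceil+\frac{100\eta n}\beta\Bigr)\le\eps n.
\]
Hence at least $\beta n-201\eps n\ge\eps n+\lceil\eta n\rceil$ vertices are available, which is
enough.

\medskip\noindent\emph{Step 2: Inner links.}
Take the inner links in turn. Let $x$ and $y$ be the images of the tail and the head of the current
link. The vertex $y$ was chosen after $x$ and was not blocked at that time, so $R(x,y)$ has at least
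$5\eta n$ vertices, of which at least $4\eta n$ are unused. By Lemma~\ref{l:linear} we can embed the
whole link among them. Both edges joining it to the rest of $T$ are then correctly directed.

\medskip\noindent\emph{Step 3: Branches.}
Take the out-branches in turn. Let $x\in V^0$ be the image of the vertex of $T_0$ adjacent to the
current branch, and let $F$ be the set of unused vertices of~$V^+$. All vertices of $F$ come
after~$x$, and $|F|\ge\beta n$. By Lemma~\ref{l:reserve}\ref{i:after}, at least $\beta n/2$ vertices
$y\in F$ have $|R(x,y)|\ge\beta^2n/40$. So there are at least $\beta^3n^2/80=500\eps n^2$ paths
$x\to z\to y$ with $z\in R$ and $y\in F$. Let
\[
Z=\{z\in R\cap N^+(x):|N^+(z)\cap F|\ge250\eps n\}.
\]
The number of these paths is at most $|Z|n+250\eps n^2$, so $|Z|\ge250\eps n\ge5\eta n$. By
Lemma~\ref{l:linear}, we can embed the link of the branch among the unused vertices of~$Z$.

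Now place the pieces of the branch one by one. The trunk of each is a single vertex, which must go to
an outneighbour of some given $z\in Z$. The branch uses at most $\eps n$ vertices in all, so $z$ has
at least $249\eps n$ outneighbours in the current set of unused vertices of~$V^+$. At most
$200\eps n$ of them fail to be typical in this set, so the piece can be placed.

The in-branches are treated symmetrically, using $V^-$ and Lemma~\ref{l:reserve}\ref{i:before}.

\medskip\noindent\emph{Step 4: Completing the embedding.}
All links, and all edges between links and pieces, are now embedded. We have used $|T|-\sum_Pk(P)$
vertices. As $|T|\le n$, we can choose pairwise disjoint sets $Q(P)$ of unused vertices with
$|Q(P)|=k(P)$. By Lemma~\ref{l:absorb}, the partial embedding of each piece $P$ extends to an
embedding of $P$ in $G[A(P)\cup Q(P)]$. Together with the links, these form a copy of $T$ in~$G$.
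\end{proof}

\subsection{Most oriented trees have many forks}

It remains to check the hypotheses of Theorem~\ref{t:forks} for a random tree. We use Pr\"ufer's
bijection (see~\cite{Moon}) between the trees on $\{1,\dots,n\}$ and the $n^{n-2}$ sequences in
$\{1,\dots,n\}^{n-2}$, under which a vertex of degree $d$ appears $d-1$ times. The count of forks is
a routine second moment calculation, like the one in \cite[Section~6.2]{MN}.

\begin{proof}[Proof of Theorem~\ref{t:random}]
Generate $T$ by choosing a labelled tree uniformly at random and orienting its edges by independent
fair coins. A given vertex has degree greater than $d$ with probability at most
$\binom{n-2}{d}n^{-d}\le1/d!$. Since $n/\lfloor\log n\rfloor!\to0$, we have $\Delta(T)\le\log n$ with
probability tending to~$1$.

Let $n\ge7$, and let $X$ count the paths $u\to v\to w$ of $T$ in which $u$ and $w$ are leaves and $v$
has degree three. Any two such paths are disjoint and have no edge between them, since otherwise $T$
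would have only four or six vertices. Their middle vertices are forks, so $T$ has at least $X$ forks.
A tree in which a given triple forms such a path is determined, up to orientation, by a tree on the
other $n-3$ vertices and the third neighbour of~$v$. The same reasoning applies to two disjoint
triples. Therefore
\[
\mathbb{E}X\sim n^3\,\frac{(n-3)^{n-5}(n-3)}{4n^{n-2}}\sim\frac{\ee^{-3}n}{4}
\quad\text{and}\quad
\mathbb{E}X(X-1)\sim n^6\,\frac{(n-6)^{n-8}(n-6)^2}{16n^{n-2}}\sim\frac{\ee^{-6}n^2}{16}.
\]
So $X$ has variance $o(n^2)$. As $\ee^{-3}/4>1/100$, Chebyshev's inequality shows that $X\ge n/100$
with probability tending to~$1$. Now apply Theorem~\ref{t:forks} with $\alpha=1/100$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

Theorem~\ref{t:paths} was needed only in Step~1, and only for trunks which are paths with more than
$\eta n/4$ vertices. A random labelled tree has diameter $o(n)$ with probability tending
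to~$1$~\cite{RS}, and then no such trunk occurs. So for Theorem~\ref{t:random} one needs no facts
about tournaments beyond those proved above.

The bound $\Delta(T)\le n^c$ was used only in Lemma~\ref{l:split}, to show that few vertices lie
within a bounded distance of any given vertex. In view of the almost-spanning theorem of Benford and
Montgomery~\cite{BMmany}, it is natural to ask whether Theorem~\ref{t:forks} holds under the
assumption $\Delta(T)\le cn$, and whether this too can be proved without the regularity lemma.

\end{document}
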